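\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\newtheorem{fact}[theorem]{Fact}
\renewenvironment{proof}{\noindent{\it Proof}: }{\hfill\qed\smallskip\par}
\newcommand{\greedy}{{\sc Greedy}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\title{Splay and Greedy Are Almost Always\\ Dynamically Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Splay trees and \greedy are both conjectured to serve every access sequence within a constant factor of the best offline binary search tree (BST). The best known ratios are of order $\log\log n$ or slightly larger. We do not settle the worst-case conjecture. We prove average-case and smoothed versions of it, for both algorithms, against the unrestricted offline optimum.

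We measure offline cost in a normal form that is within a constant factor of the usual cost. Among all sequences on $n$ keys whose optimal cost is exactly $N$, all but an $e^{-N/(5n^2)}$ fraction are served by splay trees and by \greedy at cost $O(N+n)$. The same bound holds separately in each class of sequences with a common canonical optimal execution.

In the smoothed version, an adversary fixes any execution of cost $N$, and each key it touches is requested with probability at least $p$. Both algorithms then have expected cost $O_p(N+n)$. As a further application, both are constant-competitive on a class of random sources whose distribution may change by a constant factor after every access.

The proofs rest on an access lemma in which a change of weights costs an arbitrarily small multiple of a search path. This lets us charge the rotations of the optimum to the cost of the online algorithm itself.
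\end{abstract}

\section{Introduction}

A binary search tree (BST) can adapt to its access sequence by rotations. The central question about this model is whether an online algorithm can adapt as well, up to a constant factor, as an algorithm that knows the future. Sleator and Tarjan~\cite{ST85} conjectured that splay trees do; this is the \emph{dynamic optimality conjecture}. The other main candidate is \greedy, due to Lucas~\cite{Luc88} and Munro~\cite{Mun00}, and made online by Demaine, Harmon, Iacono, Kane, and P\v{a}tra\c{s}cu (DHIKP)~\cite{DHIKP09}.

For a long time the conjecture was approached through its corollaries, such as static optimality~\cite{ST85,Fox11} and the weighted dynamic finger property~\cite{IL16}. In this line of work, Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak~\cite{CGKMS15} proved a quasilinear bound for \greedy on deque sequences, later sharpened in~\cite{CGJOPY23}. Each result of this kind compares the online algorithm with offline strategies of one particular form.

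Sublogarithmic comparisons with arbitrary strategies are recent. Chmel et al.~\cite{CHH26} showed that splay trees are $O(\log\log n\,(\log\log\log n)^2)$-competitive. For \greedy, Guo, Pettie, Skora, and Wan~\cite{GPSW26} obtained the ratio $2^{O(\sqrt{\log\log n})}$, and Lewenstein~\cite{Lew26} improved it to $O(\log\log n)$. These ratios grow with $n$.

It is natural to ask whether the ratio is constant at least for most inputs. For a uniformly random sequence this is trivial, since almost all sequences cost $\Omega(\log n)$ per access in every BST (see~\cite{CGKMS15} for a version for sets of permutations). The question becomes meaningful once the optimal cost is fixed: \emph{are most of the sequences that are easy for some BST also easy for splay trees and for \greedy?} We have no usable description of these sequences, so the corollaries above do not answer it.

\paragraph{Our contributions.}
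We answer this question affirmatively. Let $\opt(X)$ be the offline cost of $X$ in the normal form of \S\,\ref{sec:model}; it is within a constant factor of the usual optimum. For every $n$ and $N$, both algorithms serve a uniformly random sequence with $\opt(X)=N$ at cost $O(N+n)$, in expectation and with failure probability at most $e^{-N/(5n^2)}$ (Theorem~\ref{thm:sphere}). The bound survives conditioning on the canonical optimal execution of $X$, so it does not depend on typical executions being simple. We also fix the length: for every $K>1$ and large $m$, almost all sequences of length $m$ with $\opt(X)\le Km$ cost $O_K(m)$ (Theorem~\ref{thm:length}). For splay trees, such a bound for \emph{all} sequences of linear optimal cost is equivalent to the full conjecture~\cite{Iac26}.

Behind these results is a smoothed form of dynamic optimality. The conjecture says that every subsequence of the keys touched by an execution of cost $N$ is served at cost $O(N+n)$. We prove this for every execution, provided that each touched key is requested with probability at least a constant $p$ (Theorem~\ref{thm:smoothed}). An adversary may request any of the remaining touched keys.

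We also extend static optimality to distributions that change over time. If consecutive distributions differ by a bounded factor that varies slowly across quantiles, both algorithms match the entropy of the source, and hence the offline optimum, up to a constant factor (Theorem~\ref{thm:drift}).

The idea is as follows. With weights taken from the offline tree, a rotation at a key $y$ raises the standard potential by at most a constant times the cost of accessing $y$ in the online tree. If $y$ is requested with probability $p$, the total increase is $O(1/p)$ times the online cost. By itself this is circular. We break the circle by making the coefficient of this term as small as we like, at the price of a larger constant in the access lemma (Lemma~\ref{lem:access}). For the uniform distribution, the required randomness comes from a monotonicity property: requesting a key that the optimum touches anyway does not change the optimum.

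The results have limits. They concern accesses only, and they do not improve the worst-case ratios. The constants are large. The uniform distributions in Theorems~\ref{thm:sphere} and~\ref{thm:length} are defined by our normal form of the cost, and another normal form would give different distributions.

\paragraph{Related work.}
The closest average-case result is Iacono's key-independent optimality~\cite{Iac05}. There the keys are relabeled at random, which reduces the optimum to the working set bound. We keep the key order, and the optimum may exploit it in any way. Constant ratios against dynamic trees are known when these are restricted to be balanced~\cite{Geo04,IP26}.

Harmon~\cite{Har06} and Levy and Tarjan~\cite{LT19} turn an execution into one particular supersequence of the input that \greedy, respectively splay, serves cheaply. Theorem~\ref{thm:smoothed} shows that a random supersequence drawn from the execution has this property. Its input model follows the semi-random models for graph problems~\cite{BS95,FK01}.

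Our potentials build on earlier ones. The sum of logarithms is due to Sleator and Tarjan~\cite{ST85}, and its version for \greedy to Fox~\cite{Fox11}. Paying for changes of weights goes back to~\cite{ST85} and to the reweighing lemma of Georgakopoulos~\cite{Geo04}. That long paths yield more than linear progress is familiar from path compression~\cite{TvL84}. Bounding zig-zags by zig-zigs through the bends of heavy paths is an idea of Chmel et al.~\cite{CHH26}; we use a weighted variant of it.

\section{Executions and Their Traces}
\label{sec:model}

We fix the key set $[n]$ and an initial tree $T_0$, used by all algorithms. The root has depth $0$. Logarithms are natural.

\subsection{Offline Cost}

A \emph{top subtree} is a connected set of nodes containing the root. A \emph{reconfiguration} rearranges a top subtree $\tau$ into any BST on the same keys and reattaches the hanging subtrees. In the model of DHIKP, each request is served by one reconfiguration whose $\tau$ contains the requested key, at cost $|\tau|$. We write $\OPT(X)$ for the least total cost of serving $X$ in this model. A free choice of the initial tree would save at most $n$.

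\begin{definition}[Execution, Trace]
A \emph{step} is a reconfiguration with $|\tau|\le 3$. An \emph{execution} $E$ is a sequence of steps starting from $T_0$. Its \emph{trace} is the word obtained by listing the set $\tau$ of each step in increasing order, step after step. The \emph{cost} $|E|$ is the length of the trace. We say that $E$ \emph{serves} $X$ if $X$ is a subsequence of the trace, and we let $\opt(X)$ be the least cost of an execution serving $X$.
\end{definition}

We need four simple facts, whose proofs are in the appendix. The first is Cleary's bound on restricted rotation distance~\cite{Cle02}, and the third is a variant of the counting bound of Blum, Chawla, and Kalai~\cite{BCK03}.

\begin{fact}\label{fact:reshape}
Any reconfiguration of a top subtree with $d$ nodes can be carried out by steps of total cost at most $12d$, which touch exactly these $d$ nodes.
\end{fact}

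\begin{fact}\label{fact:equiv}
For every $X$ we have $\opt(X)/12\le \OPT(X)\le 3\,\opt(X)$.
\end{fact}

\begin{fact}\label{fact:count}
At most $e^{5N}$ sequences $X$ satisfy $\opt(X)\le N$.
\end{fact}

\begin{fact}\label{fact:short}
Let $E$ serve $X$ with $|E|=\opt(X)$, and fix an occurrence of $X$ as a subsequence of the trace. A contiguous part of the trace that avoids this occurrence and contains $d$ distinct keys has length at most $16d$.
\end{fact}

\subsection{The Two Algorithms}

Splay trees are as in~\cite{ST85}, and an access costs the number of nodes on the search path.

The state of \greedy assigns a height to each key, initially $-\depth_{T_0}(y)$. An access to $x$ at time $t\ge1$ touches $x$ and every key $y\ne x$ that is strictly higher than all other keys between $x$ and $y$, including $x$. All touched keys receive height $t$, and the cost is their number. This is the geometric algorithm of DHIKP, which an online BST can simulate with constant overhead~\cite{DHIKP09}.

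\begin{definition}[Interval of a Key]
In a splay tree, $J(y)$ is the set of keys in the subtree of $y$. In \greedy, $J(y)$ is the largest interval containing $y$ in which all other keys are strictly lower than $y$.
\end{definition}

For both algorithms, the cost of accessing $x$ in the current state is
\[
\ell(x)=|\{y : x\in J(y)\}|\le n .
\]
In the initial state, $J(y)$ is the subtree of $y$ in $T_0$. From now on ``the algorithm'' is either of the two, and $\cost(X)$ is its total cost on $X$.

\section{An Access Lemma with Cheap Reweighting}
\label{sec:access}

Let $w$ assign positive weights to the keys, let $w(J)=\sum_{y\in J}w(y)$, and let $W=w([n])$. The standard potential is
\[
\Phi=\sum_{y\in[n]}\ln\frac{w(J(y))}{w(y)}\ \ge 0 .
\]

\begin{definition}[Tilt]
For $1\le j<n$ and real $\eps$, the \emph{$(j,\eps)$-tilt} multiplies $w(y)$ by $e^{\eps}$ for all $y>j$.
\end{definition}

This section proves the following lemma. Its point is the factor $1/L$ in (ii).

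\begin{lemma}\label{lem:access}
For every $L\ge1$ there is a potential $\Psi$, depending on the state of the algorithm and on $w$, with the following properties.
\begin{enumerate}
\item[(i)] An access to $x$ satisfies $\ell(x)+\Delta\Psi\le 12e^{L}\bigl(1+\ln\frac{W}{w(x)}\bigr)$.
\item[(ii)] A $(j,\eps)$-tilt changes $\Psi$ by at most
\[
\frac{4|\eps|}{L}\min\{\ell(j),\ell(j+1)\}+4|\eps|\Bigl(1+|\eps|+\ln\frac{W}{w(j)+w(j+1)}\Bigr).
\]
\item[(iii)] $0\le\Psi\le 2n+4\Phi$, and $\Psi$ does not change if all weights are scaled equally.
\end{enumerate}
\end{lemma}

We use two elementary inequalities, valid for positive $q,a,b$:
\begin{equation}\label{eq:elem}
\ln q\le e^{L}q-L,\qquad\qquad 1-a/b\le\ln(b/a).
\end{equation}
When discussing an access to $x$, we put $h=\ln(W/w(x))$.

\begin{fact}\label{fact:tilt}
A $(j,\eps)$-tilt changes $\Phi$ by at most $|\eps|\min\{\ell(j),\ell(j+1)\}$.
\end{fact}
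\begin{proof}
The term of $y$ changes only if $J(y)$ contains both $j$ and $j+1$. There are at most $\min\{\ell(j),\ell(j+1)\}$ such keys. For each of them, both $\ln w(J(y))$ and $\ln w(y)$ change by an amount between $0$ and $\eps$.
\end{proof}

\subsection{Proof for \greedy}

We take $\Psi=\Phi/L$. Part (iii) is clear, and (ii) follows from Fact~\ref{fact:tilt}.

Consider an access to $x$. The intervals of untouched keys can only shrink, and the term of $x$ grows by at most $h$. Let $y_1<\dots<y_k$ be the touched keys to the right of $x$, and put $y_0=x$. Let $a_i=w([x,y_i])$ for $0\le i\le k$, and $a_{k+1}=w([x,n])$.

Before the access, $J(y_i)$ contains $[x,y_i]$ and has weight at least $a_i$. Afterwards it contains no other touched key, so its weight is at most $a_{i+1}-a_{i-1}=q_ia_{i+1}$, where $q_i=1-a_{i-1}/a_{i+1}$. By~\eqref{eq:elem} we have $\sum_iq_i\le\sum_i\ln(a_{i+1}/a_{i-1})\le2h$. Hence the terms of $y_1,\dots,y_k$ increase in total by at most
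\[
\sum_{i=1}^k\Bigl(\ln\frac{a_{i+1}}{a_i}+\ln q_i\Bigr)\le h+2e^Lh-Lk .
\]
The left side is symmetric. Thus $\Delta\Phi\le(3+4e^L)h-L(\ell(x)-1)$, which gives (i).\qed

\subsection{Proof for Splay Trees}

Suppose that splaying $x$ performs $a$ zig-zig steps and $b$ zig-zag steps, so that $\ell(x)\le2a+2b+2$.

\begin{lemma}\label{lem:zigzig}
The access satisfies $\Delta\Phi\le(2+e^L)h-La$.
\end{lemma}
\begin{proof}
Let $s$ and $s'$ be the weights of the subtree of $x$ before and after one splay step. In a double step, the old subtree of the grandparent and the new subtree of $x$ cancel in $\Phi$. The old subtrees of $x$ and its parent weigh at least $s$, and the new subtrees of the parent and grandparent weigh at most $s'$. So $\Phi$ grows by at most $2\ln(s'/s)$. The same bound holds for a zig.

In a zig-zig, the new subtree of the grandparent is disjoint from the old subtree of $x$. Its weight is at most $s'-s$, so the bound improves by the additive term
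\[
\ln(1-s/s')\le e^L\ln(s'/s)-L .
\]
The quantities $\ln(s'/s)$ sum to at most $h$.
\end{proof}

A zig-zag may release only a constant amount of $\Phi$, so we need a second potential. Attach the external leaves $0,\dots,n$ to the tree, with leaf $j$ between keys $j$ and $j+1$. Give leaf $j$ the \emph{mass} $u(j)=w(j)+w(j+1)$, where $w(0)=w(n+1)=0$. For a node or leaf $v$, let $U(v)$ be the total mass of the leaves in its subtree. The root has $U=2W$.

\begin{definition}[Bend Potential]
A downward path \emph{bends} at $v$ if its first two moves from $v$ are left-right or right-left. For an internal node $v$, let $\beta(v)$ be the fraction of $U(v)$ carried by the leaves whose path from $v$ bends at $v$. Put $B=\sum_v\beta(v)\in[0,n]$.
\end{definition}

\begin{fact}\label{fact:path}
Consider a downward path ending at leaf $j$. For each internal node $v$ on it, let $\delta(v)=1-\beta(v)$ if the path bends at $v$, and $\delta(v)=\beta(v)$ otherwise. Then $\sum_v\delta(v)\le2\ln(2W/u(j))$.
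\end{fact}
\begin{proof}
Let $v'$ be the vertex two moves below $v$ on the path, or the leaf $j$ if the path ends earlier. The paths from $v$ to the leaves under $v'$ bend at $v$ exactly when the given path does. So $\delta(v)\le1-U(v')/U(v)\le\ln(U(v)/U(v'))$. The sum of these bounds splits into two telescoping sums.
\end{proof}

\begin{lemma}\label{lem:zigzag}
The access satisfies $\Delta B\le a-b+6h+6$.
\end{lemma}
\begin{proof}
Only nodes on the search path change their subtrees. The two leaves $x-1$ and $x$ each have mass at least $w(x)$.

Before the access, continue the search path to leaf $x$. It bends at the grandparent of each zig-zag step. By Fact~\ref{fact:path}, the nodes of the search path have total $\beta$ at least $b-2(h+\ln2)$.

After the access, consider the right spine of the left subtree of $x$ and the left spine of its right subtree. They contain all nodes of the search path except $x$ and the grandparents of the $a$ zig-zig steps. These spines do not bend, and they end at the leaves $x-1$ and $x$. By Fact~\ref{fact:path}, the nodes of the search path now have total $\beta$ at most $1+a+4(h+\ln2)$.
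\end{proof}

\begin{lemma}\label{lem:bendtilt}
A $(j,\eps)$-tilt changes $B$ by at most $2|\eps|\bigl(1+|\eps|+\ln(W/u(j))\bigr)$.
\end{lemma}
\begin{proof}
Apply the $(j,\theta)$-tilt, with $\theta$ moving continuously from $0$ to $\eps$. If $v$ is not an ancestor of leaf $j$, all masses below $v$ scale equally, and $\beta(v)$ is constant.

Otherwise write $\beta(v)=P/(P+Q)$, where $P$ is the mass of the leaves whose path bends at $v$. If $P=0$ or $Q=0$, then $\beta(v)$ is again constant. If not, the derivatives of $\ln P$ and $\ln Q$ in $\theta$ lie in $[0,1]$. Therefore
\[
|\mathrm d\beta(v)/\mathrm d\theta|\le\beta(v)(1-\beta(v))\le\delta(v),
\]
where $\delta$ refers to the path from the root to leaf $j$. Sum over this path by Fact~\ref{fact:path}, and note that $W/u(j)$ grows by a factor of at most $e^{|\eps|}$ during the tilt.
\end{proof}

We now take $\Psi=2B+4\Phi/L$. Part (iii) is clear, and (ii) follows from Fact~\ref{fact:tilt} and Lemma~\ref{lem:bendtilt}. By Lemmas~\ref{lem:zigzig} and~\ref{lem:zigzag},
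\begin{align*}
\ell(x)+\Delta\Psi&\le(2a+2b+2)+2(a-b+6h+6)+4(2+e^L)h-4a\\
&=14+(20+4e^L)h\ \le\ 12e^L(1+h).
\end{align*}
This proves (i), and completes the proof of Lemma~\ref{lem:access}.\qed

\section{Performance on Smoothed Sequences}
\label{sec:smoothed}

\begin{definition}[Smoothed Subsequence]
Let $z_1\dots z_N$ be the trace of an execution. Select positions one by one, from left to right, so that each position is selected with probability at least $p$, conditioned on all earlier decisions. The selected keys form a \emph{$p$-smoothed subsequence} of the trace.
\end{definition}

For example, take any sequence $X_0$ and any execution serving it. Keep all of $X_0$, and add each other position of the trace independently with probability $p$.

\begin{theorem}\label{thm:smoothed}
Let $0<p\le1$, and let $X$ be a $p$-smoothed subsequence of the trace of any execution of cost $N$. Then
\[
\cost(X)\le e^{O(1/p)}N+10n
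\]
holds in expectation, and also with probability at least $1-e^{-N/(5n)}$.
\end{theorem}

Since $\OPT(X)\ge|X|$ and $\Exp|X|\ge pN$, it follows that $\Exp\,\cost(X)\le e^{O(1/p)}\,\Exp\,\OPT(X)+10n$.

\subsection{Charging the Steps of an Execution}

Fix an execution $E$ with trace $z_1\dots z_{|E|}$, a set $I$ of positions, and the subsequence $X$ at these positions. Let $d_i$ be the value of $\ell(z_i)$ after the algorithm has served the requests at the positions of $I$ smaller than $i$. Thus $\cost(X)=\sum_{i\in I}d_i$, and for $i\notin I$ the number $d_i$ is the cost of a request that was not made.

\begin{lemma}\label{lem:charge}
For every $L\ge1$,
\[
\cost(X)\le\frac{48}{L}\sum_{i=1}^{|E|}d_i+O(e^L|E|)+5n .
\]
\end{lemma}
\begin{proof}
For a tree $T$ let $w_T(y)=4^{-\depth_T(y)}$. The subtree of $y$ in $T$ has weight at most $2w_T(y)$. So with the weights $w_{T_0}$ we start with $\Phi\le n\ln2$ and $\Psi\le5n$.

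Consider a step that turns $T$ into $T'$ by rearranging $\tau$. It changes each depth by at most $2$. Each maximal interval of $[n]\setminus\tau$ is a hanging subtree, on which the change is constant. Hence, up to scaling, $w_{T'}$ arises from $w_T$ by at most six $(j,\eps)$-tilts, each with $\{j,j+1\}\cap\tau\neq\emptyset$ and $|\eps|\le4\ln4<6$. Assign each tilt to a key of $\{j,j+1\}\cap\tau$. Each key receives at most two.

Now go through the trace. At position $i$, first apply the tilts of the current step that are assigned to $z_i$. Then, if $i\in I$, let the algorithm access $z_i$. For $y\in\tau$, the ratio $W/w(y)$ is at most $32$ at the beginning of the step, and at most $32e^{36}$ throughout it. By Lemma~\ref{lem:access}, the tilts at position $i$ raise $\Psi$ by at most $48d_i/L+O(1)$, and the access has amortized cost $O(e^L)$. Sum over $i$ and use $\Psi\ge0$.
\end{proof}

\subsection{Closing the Circle}

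Let $I$ now be random. The next lemma applies whenever the requests made are, in conditional expectation, a constant fraction as expensive as all positions together.

\begin{lemma}\label{lem:close}
Let $\kappa\ge1$ and $N\ge|E|$. Let $A_t,B_t\in[0,M]$ be finite sequences of random variables, adapted to a filtration $(\mathcal F_t)$, such that
\[
\sum_id_i=\kappa\sum_tA_t,\qquad \cost(X)=\sum_tB_t,\qquad \Exp[A_t\mid\mathcal F_{t-1}]\le\Exp[B_t\mid\mathcal F_{t-1}].
\]
Then $\cost(X)\le e^{O(\kappa)}N+10n$ holds in expectation, and also with probability at least $1-e^{-N/(5M)}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:charge} with $L=192\kappa$ gives
\begin{equation}\label{eq:self}
\cost(X)\le\tfrac14\textstyle\sum_tA_t+R,\qquad\text{where } R=e^{O(\kappa)}N+5n .
\end{equation}
Since $\Exp\sum_tA_t\le\Exp\,\cost(X)$, we get $\Exp\,\cost(X)\le4R/3$.

For the tail bound, put $\theta=1/(5M)$ and $Z_t=\theta(A_t-2B_t)\le1$. Then
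\[
e^{Z_t}\le1+Z_t+Z_t^2\le1+Z_t+\theta^2M(A_t+4B_t)=1+\tfrac65\theta(A_t-B_t).
\]
So $\Exp[e^{Z_t}\mid\mathcal F_{t-1}]\le1$, and hence $\Exp\,e^{\sum_tZ_t}\le1$. By Markov's inequality, $\sum_tA_t\le2\,\cost(X)+N$ except with probability $e^{-\theta N}$. In that case~\eqref{eq:self} gives $\cost(X)\le N/2+2R$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:smoothed}:}
Let $\mathcal F_i$ record the decisions on the first $i$ positions. The number $d_i$ is determined by $\mathcal F_{i-1}$. Put $A_i=pd_i$. Put $B_i=d_i$ if position $i$ is selected, and $B_i=0$ otherwise. Apply Lemma~\ref{lem:close} with $\kappa=1/p$ and $M=n$.\qed

\paragraph{Remark.}
Letting $p\to0$ in the example above shows that dynamic optimality, with additive term $O(n)$, is equivalent to the bound in expectation holding with constants independent of $p$.

\section{Performance on Almost All Sequences}
\label{sec:almost}

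\begin{theorem}\label{thm:sphere}
There is an absolute constant $C$ with the following property. For any $n$, $T_0$, and $N$, let $X$ be uniformly random among all sequences over $[n]$, of any length, with $\opt(X)=N$. Then
\[
\cost(X)\le CN+10n
\]
holds in expectation, and also with probability at least $1-e^{-N/(5n^2)}$.
\end{theorem}

\begin{theorem}\label{thm:length}
For every $K>1$ there is a constant $C_K$ with the following property. For any $n$ and $T_0$, and all sufficiently large $m$, all but an $e^{-m/(5n^2)}$ fraction of the sequences $X\in[n]^m$ with $\opt(X)\le Km$ satisfy $\cost(X)\le C_Km$.
\end{theorem}

We derive both theorems from a statement about the sequences that share an optimal execution.

\subsection{Classes of Sequences}

Order all executions by cost, breaking ties in any fixed way.

\begin{definition}[Class of an Execution]
The \emph{canonical execution} of $X$ is the first execution that serves $X$. The \emph{class} $\mathcal C(E)$ consists of the sequences whose canonical execution is $E$.
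\end{definition}

The classes partition the set of all sequences, and $\opt(X)=|E|$ for $X\in\mathcal C(E)$. A class can be complicated, but we need only one property of it.

\begin{fact}\label{fact:up}
If $X\in\mathcal C(E)$ is a subsequence of $X'$, and $E$ serves $X'$, then $X'\in\mathcal C(E)$.
\end{fact}
\begin{proof}
Any execution serving $X'$ also serves $X$, so it cannot precede $E$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $\lambda>0$ and $\mu=\min\{\lambda,1\}$. Let $\mathcal C(E)$ be nonempty and $N\ge|E|$. Draw $X$ from $\mathcal C(E)$ with probability proportional to $\lambda^{|X|}$. Then
\[
\cost(X)\le e^{O(1/\mu^2)}N+10n
\]
holds in expectation, and also with probability at least $1-e^{-N/(5n^2)}$.
\end{lemma}
\begin{proof}
Match $X=x_1x_2\dots$ into the trace of $E$, always using the leftmost available position. Let $I$ be the set of matched positions. For $1\le t\le|X|+1$, let the \emph{gap} $G_t$ consist of the positions strictly between the matches of $x_{t-1}$ and $x_t$. The first gap starts at the beginning of the trace, and the last one runs to its end. For larger $t$, let $G_t$ be empty.

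Put $x_t=\bot$ for $t>|X|$, and let $\mathcal F_t$ record $x_1,\dots,x_t$. These values determine $G_t$. Let $D_t=\sum_{i\in G_t}d_i$, and let $B_t$ be the cost of the $t$-th access, or $0$ if there is none. Then $\sum_id_i=\sum_t(D_t+B_t)$.

Condition on values $x_1,\dots,x_{t-1}\ne\bot$. This fixes the state of the algorithm, and so the function $\ell$. For a key $y$, let $k_y$ be the number of its occurrences in $G_t$. Let $V_y$ be the set of keys that occur in $G_t$ after the first occurrence of $y$; it is empty if $k_y=0$. By Fact~\ref{fact:short},
\begin{equation}\label{eq:ky}
k_y\le16\,\bigl(\mathbf 1[k_y>0]+|V_y|\bigr).
\end{equation}

If $k_y>0$, insert $y$ into $X$ as its $t$-th request. The result is still served by $E$, so it lies in $\mathcal C(E)$ by Fact~\ref{fact:up}. It starts with $x_1\dots x_{t-1}y$, and its probability is $\lambda$ times that of $X$. This map is injective. Similarly, for $v\in V_y$ we can insert $y$ and $v$ as requests $t$ and $t+1$. This multiplies the probability by $\lambda^2$, and is injective on pairs $(X,v)$. Under our conditioning, therefore,
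\[
\lambda\Pr[k_y>0]\le\Pr[x_t=y]\qquad\text{and}\qquad\lambda^2\,\Exp|V_y|\le\Pr[x_t=y].
\]
With~\eqref{eq:ky}, this gives $\Exp\,k_y\le(32/\mu^2)\Pr[x_t=y]$. Multiplying by $\ell(y)$ and summing over $y$, we obtain
\[
\Exp[D_t\mid\mathcal F_{t-1}]\le\frac{32}{\mu^2}\,\Exp[B_t\mid\mathcal F_{t-1}].
\]
If $x_{t-1}=\bot$, both sides are zero.

Put $\kappa=33/\mu^2$ and $A_t=(D_t+B_t)/\kappa$. Fact~\ref{fact:short} gives $|G_t|\le16n$, so $A_t\le(16n^2+n)/33\le n^2$. Now apply Lemma~\ref{lem:close} with $M=n^2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sphere}:}
The set $\{X:\opt(X)=N\}$ is a disjoint union of classes. Condition on the class of $X$, and apply Lemma~\ref{lem:class} with $\lambda=1$.\qed

\subsection{Sequences of Fixed Length}

To fix the length, we choose $\lambda$ so that length $m$ is not too unlikely. The next lemma is a standard concavity argument, which we give in the appendix.

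\begin{lemma}\label{lem:lambda}
Fix $n$, $T_0$, and $K>1$. There is $\lambda\ge e^{-5K}$ with the following property. If $X$ is drawn from $\{X:\opt(X)\le Km\}$ with probability proportional to $\lambda^{|X|}$, then $\Pr[|X|=m]\ge e^{-o(m)}$ as $m\to\infty$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:length}:}
Draw $X$ as in Lemma~\ref{lem:lambda}. Apply Lemma~\ref{lem:class} to each class, with $N=Km$ and $\mu\ge e^{-5K}$. For $m\ge n$, this gives a constant $C_K$, depending only on $K$, with
\[
\Pr[\cost(X)>C_Km]\le e^{-Km/(5n^2)} .
\]
Conditioning on $|X|=m$ yields the uniform distribution of the theorem, and multiplies this probability by at most $e^{o(m)}$. Since $K>1$, the result is at most $e^{-m/(5n^2)}$ for large $m$.\qed

\paragraph{Remark.}
Lemma~\ref{lem:class} applies to every class. If counterexamples to dynamic optimality exist, then for $N\gg n^2$ they form an exponentially small part even of their own classes.

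\section{Performance on Drifting Distributions}
\label{sec:drift}

Let $X=x_1\dots x_m$ be random, and let $p_t$ be the distribution of $x_t$ given $x_1,\dots,x_{t-1}$. Assume that every $p_t$ gives positive probability to every key. We write $H$ for entropy, so that $H(X)=\sum_t\Exp\,H(p_t)$.

\begin{definition}[Drift]
The source has \emph{drift at most $K$} if, for every history, every $t\ge2$, and every $j<n$,
\[
\Bigl|\ln\frac{p_t(j+1)}{p_{t-1}(j+1)}-\ln\frac{p_t(j)}{p_{t-1}(j)}\Bigr|\le K\bigl(p_t(j)+p_t(j+1)\bigr).
\]
\end{definition}

Drift $0$ means independent, identically distributed requests. Constant drift already allows the source, after every request, to double the probability of an interval relative to all other keys, provided the ends of the interval have constant probability. The interval may depend on the entire past.

\begin{theorem}\label{thm:drift}
For a source of drift at most $K$, and with $Q=n+\sum_y\ln(1/p_1(y))$,
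\[
\Exp\,\cost(X)\ \le\ e^{O(K+1)}\bigl(m+H(X)\bigr)+O(Q).
\]
Moreover, $m+H(X)\le84\,\Exp\,\OPT(X)$.
\end{theorem}
\begin{proof}
Take $L=\max\{1,16K\}$, and use the weights $p_t$ for the $t$-th access. Initially $\Psi=O(Q)$. Given the past, the $t$-th access has expected amortized cost at most $12e^L(1+H(p_t))$.

Put $\pi_j=p_t(j)+p_t(j+1)$. Up to scaling, $p_t$ arises from $p_{t-1}$ by $(j,\eps_j)$-tilts with $|\eps_j|\le K\pi_j$. Since $\sum_j|\eps_j|\le2K$, all intermediate weights satisfy
\[
\ln\frac{W}{w(j)+w(j+1)}\le2K+\ln\frac1{\pi_j}.
\]
We also have $\sum_j\pi_j\ln(1/\pi_j)\le2H(p_t)$, and
\[
\sum_j\pi_j\min\{\ell(j),\ell(j+1)\}\le2\sum_yp_t(y)\ell(y).
\]
By Lemma~\ref{lem:access}(ii), the tilts together raise $\Psi$ by at most
\[
\frac{8K}{L}\sum_yp_t(y)\ell(y)+8K\bigl(1+3K+H(p_t)\bigr).
\]
The first term is at most half of the expected cost of the $t$-th access, given the past. Sum over $t$, take expectations, and move these terms to the left side. This proves the first claim.

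For the second claim, Fact~\ref{fact:count} gives $\sum_{X\in[n]^m}e^{-6\,\opt(X)}\le\sum_{N\ge1}e^{-N}<1$. By Gibbs' inequality, $H(X)\le6\,\Exp\,\opt(X)$. Finally, $m\le\opt(X)\le12\,\OPT(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK03} A.~Blum, S.~Chawla, and A.~Kalai. Static optimality and dynamic search-optimality in lists and trees. \emph{Algorithmica} 36, 2003.

\bibitem{BS95} A.~Blum and J.~Spencer. Coloring random and semi-random $k$-colorable graphs. \emph{J. Algorithms} 19, 1995.

\bibitem{CGKMS15} P.~Chalermsook, M.~Goswami, L.~Kozma, K.~Mehlhorn, and T.~Saranurak. Greedy is an almost optimal deque. WADS 2015. arXiv:1506.08319.

\bibitem{CGJOPY23} P.~Chalermsook, M.~Gupta, W.~Jiamjitrak, N.~Obscura Acosta, A.~Pareek, and S.~Yingchareonthawornchai. Improved pattern-avoidance bounds for Greedy BSTs via matrix decomposition. SODA 2023. arXiv:2211.04112.

\bibitem{CHH26} P.~Chmel, B.~Haeupler, R.~Hlad\'ik, M.~Kouck\'y, A.~Roeyskoe, V.~Rozho\v{n}, O.~Sladk\'y, and R.~E. Tarjan. Splay trees are almost dynamically optimal. arXiv:2607.18498, 2026.

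\bibitem{Cle02} S.~Cleary. Restricted rotation distance between binary trees. \emph{Inf. Process. Lett.} 84, 2002.

\bibitem{DHIKP09} E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\v{a}tra\c{s}cu. The geometry of binary search trees. SODA 2009.

\bibitem{FK01} U.~Feige and J.~Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{Fox11} K.~Fox. Upper bounds for maximally greedy binary search trees. WADS 2011. arXiv:1102.4884.

\bibitem{Geo04} G.~F. Georgakopoulos. Splay trees: a reweighing lemma and a proof of competitiveness vs.\ dynamic balanced trees. \emph{J. Algorithms} 51, 2004.

\bibitem{GPSW26} Y.~Guo, S.~Pettie, D.~Skora, and C.~Wan. The Greedy binary search tree is non-trivially competitive. arXiv:2608.04410, 2026.

\bibitem{Har06} D.~Harmon. \emph{New Bounds on Optimal Binary Search Trees}. PhD thesis, MIT, 2006.

\bibitem{Iac05} J.~Iacono. Key-independent optimality. \emph{Algorithmica} 42, 2005.

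\bibitem{Iac26} J.~Iacono. It is sufficient to beat the tortoise: one rotation per access is as hard as dynamic optimality. arXiv:2612.26453, 2026.

\bibitem{IL16} J.~Iacono and S.~Langerman. Weighted dynamic finger in binary search trees. SODA 2016. arXiv:1810.01785.

\bibitem{IP26} J.~Iacono and A.~Pareek. Dynamically optimal weight-balanced binary search trees. arXiv:2610.29574, 2026.

\bibitem{LT19} C.~C. Levy and R.~E. Tarjan. A foundation for proving Splay is dynamically optimal. arXiv:1907.06310, 2019.

\bibitem{Lew26} M.~Lewenstein. Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.

\bibitem{Luc88} J.~M. Lucas. Canonical forms for competitive binary search tree algorithms. Technical Report DCS-TR-250, Rutgers University, 1988.

\bibitem{Mun00} J.~I. Munro. On the competitiveness of linear search. ESA 2000.

\bibitem{ST85} D.~D. Sleator and R.~E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM} 32, 1985.

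\bibitem{TvL84} R.~E. Tarjan and J.~van Leeuwen. Worst-case analysis of set union algorithms. \emph{J. ACM} 31, 1984.

\end{thebibliography}

\newpage
\appendix

\section{Proofs Omitted from Section~\ref{sec:model}}

\subsection{Proof of Fact~\ref{fact:reshape}}

For $d=1$, one trivial step suffices. Let $d\ge2$, and ignore all nodes outside the top subtree. We first turn the subtree into a left path.

Rotate right at the root until the root is the minimum. Then repeat the following while the root has a right child $c$. If $c$ has a left child, rotate that child above $c$. Otherwise rotate $c$ above the root. Each of these rotations is a step.

A rotation of the last kind moves the root to its successor, so there are exactly $d-1$ of them, and together they touch every key. Each shortens the right spine by one. Every other rotation lengthens the right spine by one, and the final spine has one node. So there are at most $d-1$ other rotations.

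Steps are reversible. Passing through the left path, we can therefore join any two shapes by at most $4(d-1)$ steps, each of cost at most $3$.

\subsection{Proof of Fact~\ref{fact:equiv}}

For the first inequality, apply Fact~\ref{fact:reshape} to each reconfiguration of an optimal solution in the model of DHIKP.

For the second, observe that the sets $\tau$ of consecutive steps have a union that is a top subtree, and that these steps together amount to a reconfiguration of the union. Match $X$ into the trace of an optimal execution. Serve each request by combining all steps not yet performed, up to and including the step in which it is matched. If that step has already been performed, touch its set $\tau$ again without changing it. Each step is used for at most three requests.

\subsection{Proof of Fact~\ref{fact:count}}

A tree has at most $1$, $2$, and $5$ top subtrees with one, two, and three nodes, and these can be given $1$, $2$, and $5$ shapes. So at most $30$ steps are possible from any tree. Hence there are at most $31^N$ executions of cost at most $N$. Each serves at most $2^N$ sequences, and $62<e^5$.

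\subsection{Proof of Fact~\ref{fact:short}}

Apart from at most two positions at either end, the part consists of whole steps. These amount to a reconfiguration of a top subtree with at most $d$ nodes. Replacing them by the steps of Fact~\ref{fact:reshape} gives another execution that serves $X$. Since $E$ is optimal, the whole steps cost at most $12d$. So the length is at most $12d+4\le16d$.

\section{Proof Omitted from Section~\ref{sec:almost}}

\subsection{Proof of Lemma~\ref{lem:lambda}}

For integers $0\le j\le N$, let $b(j,N)$ be the number of sequences of length $j$ with $\opt\le N$. Repeated requests to the root of $T_0$ cost $1$ each, so $b(j,N)\ge1$. By Fact~\ref{fact:count}, $b(j,N)\le e^{5N}$. Put $r=12n$. By Fact~\ref{fact:reshape}, any execution can return to $T_0$ at extra cost at most $r$.

Let $\mathcal H$ be the convex hull of the points
\[
P(j,N)=\Bigl(\frac{j}{N+r},\ \frac{\ln b(j,N)}{N+r}\Bigr).
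\]
For $\xi\in[0,1)$, put $f(\xi)=\sup\{y:(\xi,y)\in\mathcal H\}$. The function $f$ is concave, with values in $[0,5]$. Let $\alpha=1/K\in(0,1)$, and choose a supporting line at $\alpha$:
\[
f(\xi)\le g+\sigma\xi\quad\text{for all }\xi\in[0,1),\qquad f(\alpha)=g+\sigma\alpha .
\]
Taking $\xi=0$ gives $g\ge0$, and hence $\sigma\le5K$. We set $\lambda=e^{-\sigma}$.

Let $N=\lfloor Km\rfloor$. The supporting line gives $\lambda^jb(j,N)\le e^{(N+r)g}$ for every $j$. So the total weight $\sum_j\lambda^jb(j,N)$ is at most $e^{Kmg+o(m)}$. It remains to show that
\begin{equation}\label{eq:lower}
b(m,N)\ge e^{Kmf(\alpha)-o(m)},
\end{equation}
because then $\lambda^mb(m,N)\ge e^{Kmg-o(m)}$.

Fix $\eta\in(0,1)$. Choose $(\alpha,y)\in\mathcal H$ with $y\ge f(\alpha)-\eta$, and write it as a finite convex combination $\sum_i\theta_iP(j_i,N_i)$. Let $M=(1-\eta)Km$. For each $i$, take $\lfloor\theta_iM/(N_i+r)\rfloor$ blocks, each an arbitrary sequence of length $j_i$ with $\opt\le N_i$, and concatenate all blocks in a fixed order.

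This produces at least $e^{My-O(1)}$ distinct sequences, all of the same length, which lies between $(1-\eta)m-O(1)$ and $(1-\eta)m$. Here the $O(1)$ terms do not depend on $m$. Each sequence is served by an execution of cost at most $M$ that ends in $T_0$. Pad it to length $m$ with requests to the root of $T_0$. The total cost is at most $(1-\eta)Km+\eta m+O(1)$, which is at most $N$ for large $m$, since $K>1$. As $\eta$ was arbitrary, \eqref{eq:lower} follows.

\end{document}
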